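\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Topological generation of $SL_n$]{Topological generation of special
linear groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gerhardt decides when noncentral conjugacy classes
$C_1,\ldots,C_e$ of $SL_n(k)$ contain elements $x_i\in C_i$ that generate a
Zariski dense subgroup. We give a short, self-contained proof, valid in every
characteristic, which uses neither induction on $n$ nor any classification of
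subgroups. The main point is that one irreducible tuple forces the
multiplication map $C_1\times\cdots\times C_e\to SL_n(k)$ to be dominant, so
that $x_1\cdots x_e$ can be chosen to generate a dense subgroup of a maximal
torus.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given conjugacy classes $C_1,\ldots,C_e$ of a linear group $G$, put
$\Omega=C_1\times\cdots\times C_e$. One would like to tell from the classes
alone how large a subgroup a tuple in $\Omega$ can generate. The
Deligne--Simpson problem is a question of this kind: there one seeks an
irreducible tuple of complex matrices with product $1$ (see \cite{simpson} and
the survey \cite{kostov}). If no relation is imposed, one can ask for more
than irreducibility, namely for a Zariski dense subgroup. Gerhardt
\cite{gerhardt} answered this question for special linear groups, and Burness,
Gerhardt and Guralnick \cite{bgg1,bgg2} went on to study the other simple
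algebraic groups. These papers give applications to generic stabilizers and to
random generation of finite simple groups. More recently, Gerhardt's theorem
has been used to bound diameters of Cayley graphs of $SL_n(\mathbb{F}_q)$
\cite{jm}. Our purpose is to give a simpler proof of that theorem.

Throughout, $k$ is an algebraically closed field of any characteristic,
$n\geq3$, $V=k^n$ and $G=SL_n(k)$. The classes $C_1,\ldots,C_e$ of $G$ are
noncentral, and $\gamma_i$ denotes the largest dimension of an eigenspace on
$V$ of an element of $C_i$. A class is \emph{quadratic} if the minimal
polynomial of its elements has degree two. An element or a tuple
\emph{topologically generates} the Zariski closure of the subgroup that it
generates.

\begin{theorem}[Gerhardt]\label{main}
Suppose that $k$ is not algebraic over a finite field. Then some tuple in
$\Omega$ topologically generates $G$ if and only if both of the following hold:
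\begin{itemize}
\item[$(i)$] $\sum_{i=1}^e\gamma_i\leq n(e-1)$;
\item[$(ii)$] if $e=2$, then at least one of $C_1,C_2$ is not quadratic.
\end{itemize}
\end{theorem}

For uncountable $k$ this is \cite[Theorem 1.1]{gerhardt}. The form above is
\cite[Theorem 3]{bgg2}, where the passage to countable fields rests on a
separate theorem about change of field. The proof below treats all these
fields at once. No other algebraically closed field can be allowed, since
$SL_n(\overline{\mathbb{F}}_p)$ is locally finite.

The same argument gives two other forms of the criterion, and recovers the
known fact that generating tuples are abundant when they exist
(\cite[Theorem 1.2]{gerhardt}, \cite[Theorem 1]{bgg2}). A subset of $\Omega$
is called \emph{generic} if its complement is covered by countably many proper
closed subsets.

\begin{theorem}\label{variation}
Over any algebraically closed field $k$, the following are equivalent:
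\begin{itemize}
\item[$(a)$] conditions $(i)$ and $(ii)$ of Theorem \ref{main} hold;
\item[$(b)$] some tuple in $\Omega$ acts irreducibly on $V$;
\item[$(c)$] the product set $C_1\cdots C_e$ is dense in $G$.
\end{itemize}
If they hold and $k$ is not algebraic over a finite field, then the tuples
that topologically generate $G$ form a dense and generic subset of $\Omega$.
\end{theorem}

The proof in \cite{gerhardt} is an induction on $n$. The case $n=3$ is checked
against the list of maximal closed subgroups of $SL_3(k)$ and against the
subfield subgroups. The inductive step shortens a Jordan block in each class
to produce a copy of $SL_{n-1}(k)$, and then appeals to generic properties of
word maps and to the description of subgroups of maximal rank. Here all of
this is replaced by three direct steps.

First, the Cauchy--Schwarz inequality bounds the dimension of the variety of
invariant subspaces of a matrix, and shows that a general tuple in $\Omega$ is
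irreducible. Two quadratic classes arise as the only case of equality. Second,
by Schur's lemma the multiplication map
$$\mu:\Omega\to G,\qquad (x_1,\ldots,x_e)\mapsto x_1\cdots x_e,$$
is then dominant. So the single element $x_1\cdots x_e$ can be made to generate
a maximal torus topologically. Third, dominance holds for every ordering of the
factors. This forces a general tuple to act on any system of imprimitivity
through an abelian group, and a trace computation shows that this group is
trivial. A primitive closed subgroup containing a maximal torus is easily seen
to be $G$.

Several ingredients have precedents, although all are proved here. The
inequality for fixed spaces on Grassmannians that underlies
Proposition \ref{irreducible} is \cite[Lemma 3.35]{bgg2} for semisimple and
unipotent elements. Chang and Guralnick \cite[Theorem 3.1]{cg} extended it to
all matrices, using degenerations and a result of Guralnick and Lawther.
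Lemma \ref{grassmann} gives it for all Jordan forms by one computation, in the
spirit of Kac's estimate for the fundamental region of a quiver \cite{kac}. The
dimension count that converts it into irreducibility is that of
\cite[Proposition 1.14]{lls} and \cite[Lemma 2.4]{gerhardt}. Over $\mathbb{C}$,
a criterion for the existence of an irreducible tuple also follows from
Simpson's work \cite{simpson}, as explained in \cite[Section 2.2]{kostov}. The
tangent space calculation in Lemma \ref{dominant} is standard in the
Deligne--Simpson problem, and goes back in essence to Weil \cite{weil}.
Lemmas \ref{torus}, \ref{generators} and \ref{necessary} are well known, and
the plan of finishing with primitivity and the root space decomposition is
taken from \cite{gerhardt}. What appears to be new is the use of $\mu$ to
obtain both the maximal torus and primitivity, which is what removes the
induction and its base case.

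\section{Preliminary results}

Since $GL_n(k)=k^*G$, each conjugacy class of $G$ is also a class of $GL_n(k)$.
A noncentral class is an irreducible variety of positive dimension. In
particular $\Omega$ is irreducible, so finitely many nonempty open subsets of
$\Omega$ always meet. Let $T$ be the diagonal torus of $G$.

A subgroup of $G$ is \emph{primitive} if it is irreducible on $V$ and does not
permute the summands of any decomposition $V=V_1\oplus\cdots\oplus V_t$ into
$t\geq2$ nonzero subspaces. A tuple is called irreducible or primitive when the
group it generates is.

Apart from linear algebra, we use only the following textbook facts (see
\cite[Chapters 1--5]{springer}).

\begin{itemize}
\item[(F1)] If $f:X\to Y$ is a morphism of nonempty, possibly reducible,
varieties and all its nonempty fibers have dimension $r$, then
$\dim X=\dim\overline{f(X)}+r$.
\item[(F2)] A morphism of smooth irreducible varieties whose differential is
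surjective at some point is dominant. The image of a dominant morphism of
irreducible varieties contains a nonempty open set.
\item[(F3)] A rational $T$-module is the direct sum of its weight spaces. A
proper closed subgroup of $T$ lies in the kernel of a nontrivial character.
\item[(F4)] The Lie algebra of a closed subgroup $H$ of $G$ is a Lie subalgebra
of $\mathfrak{sl}_n(k)$ of dimension $\dim H$, stable under conjugation by $H$.
\end{itemize}

The first lemma is the only estimate needed.

\begin{lemma}\label{grassmann}
Let $0<m<n$, and let $\Gr$ be the Grassmannian of $m$-dimensional subspaces of
$V$. Suppose that $x\in G$ has largest eigenspace of dimension $\gamma$ and
minimal polynomial of degree $d$. Then the variety $\Gr^x$ of $x$-invariant
members of $\Gr$ satisfies
$$\dim\Gr^x\leq\frac{\gamma}{n}\dim\Gr,$$
and equality implies $\gamma/n=1/d$.
\end{lemma}

\begin{proof}
For an $x$-invariant subspace $W$ and a pair $j=(\lambda,s)$, with
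$\lambda\in k$ and $s\geq1$, put
$$b_j(W)=\dim\big(\ker(x-\lambda)\cap(x-\lambda)^{s-1}W\big).$$
This is the number of Jordan blocks of $x$ on $W$ with eigenvalue $\lambda$ and
size at least $s$. Thus $b_j(W)\leq b_j(V)\leq\gamma$ and
$\sum_jb_j(W)=\dim W$. Exactly $d$ pairs $j$ have $b_j(V)>0$, and from now on
$j$ runs over these. The space of $k[x]$-homomorphisms between Jordan blocks of
sizes $r$ and $r'$ has dimension $\min(r,r')$ if their eigenvalues agree, and
is zero otherwise. Summing over pairs of blocks gives
\begin{equation}\label{hom}
\dim\Hom_{k[x]}(W,W')=\sum_jb_j(W)\,b_j(W')
\end{equation}
for all invariant subspaces $W,W'$.

Take $U\in\Gr^x$, which exists as $x$ is triangularizable, and write
$m_j=b_j(U)$ and $n_j=b_j(V)$. The injective maps form a nonempty open subset
of $\Hom_{k[x]}(U,V)$, of dimension $\sum m_jn_j$ by \eqref{hom}. The morphism
$f\mapsto f(U)$ takes this open set onto the set of members of $\Gr^x$ that are
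isomorphic to $U$ as $k[x]$-modules. Its nonempty fibers are copies of
$\mathrm{Aut}_{k[x]}(U)$, of dimension $\sum m_j^2$. Only finitely many
isomorphism types occur in $\Gr^x$. So by (F1), for a suitable $U$,
\begin{align*}
\dim\Gr^x=\sum_jm_j(n_j-m_j)
&\leq\sum_j\frac{\gamma}{n_j}\,m_j(n_j-m_j)
=\gamma\Big(m-\sum_j\frac{m_j^2}{n_j}\Big)\\
&\leq\gamma\Big(m-\frac{m^2}{n}\Big)=\frac{\gamma}{n}\dim\Gr.
\end{align*}
The second inequality is the Cauchy--Schwarz inequality
$(\sum m_j)^2\leq(\sum m_j^2/n_j)(\sum n_j)$. If it is an equality, then
$m_j/n_j=m/n$ for all $j$, so every $m_j(n_j-m_j)$ is positive. Equality in the
first inequality then gives $n_j=\gamma$ for all $j$, whence $n=d\gamma$.
\end{proof}

The next two lemmas concern products of conjugacy classes.

\begin{lemma}\label{dominant}
If $\Omega$ contains an irreducible tuple, then $\mu:\Omega\to G$ is dominant.
\end{lemma}

\begin{proof}
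Let $(x_1,\ldots,x_e)\in\Omega$ be irreducible, and put $p_0=1$ and
$p_i=x_1\cdots x_i$. It is enough to show that the morphism
$$GL_n(k)^e\to G,\qquad
(g_1,\ldots,g_e)\mapsto(g_1x_1g_1^{-1})\cdots(g_ex_eg_e^{-1})\,p_e^{-1}$$
is dominant. Its differential at $(1,\ldots,1)$ sends
$(A_1,\ldots,A_e)\in M_n(k)^e$ to
$$\sum_{i=1}^ep_{i-1}(A_ix_i-x_iA_i)p_i^{-1}
=\sum_{i=1}^e\big(p_{i-1}A_ip_{i-1}^{-1}-p_iA_ip_i^{-1}\big).$$
The form $(A,B)\mapsto\tr(AB)$ on $M_n(k)$ is nondegenerate in every
characteristic. If $B$ is orthogonal to the image of the differential, then
$p_{i-1}^{-1}Bp_{i-1}=p_i^{-1}Bp_i$ for all $i$. As $p_0=1$, the matrix $B$
commutes with every $p_i$, and so with every $x_i$. By Schur's lemma it is
scalar. Hence the image of the differential has dimension at least
$n^2-1=\dim G$, and (F2) applies.
\end{proof}

\begin{lemma}\label{trace}
If $D_1,\ldots,D_r$ are noncentral conjugacy classes of $G$ and $r\geq2$, then
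some element of $D_1\cdots D_r$ has nonzero trace.
\end{lemma}

\begin{proof}
Take $a\in D_1$. The set $D_2\cdots D_r$ is closed under conjugation, and being
infinite it contains a nonscalar matrix $b$. A nonscalar matrix maps some
vector $v$ outside $kv$, and $v$ and its image can be included in a basis. So
after conjugating $a$ and $b$ separately we may assume that $a_{1n}=b_{n1}=1$.
For $g=\diag(s,s^2,\ldots,s^n)$ with $s\in k^*$ we have
$$\tr(a\,gbg^{-1})=\sum_{i,j}a_{ji}b_{ij}\,s^{i-j}.$$
The coefficient of $s^{n-1}$ is $1$, so the trace is nonzero for some $s$.
\end{proof}

We end the section with two facts about the torus $T$.

\begin{lemma}\label{torus}
A primitive closed subgroup $H$ of $G$ that contains a conjugate of $T$ is
equal to $G$.
\end{lemma}

\begin{proof}
We may assume $T\subseteq H$. Let $v_1,\ldots,v_n$ be the standard basis of
$V$, let $E_{ij}$ be the matrix units, and let $\h$ be the Lie algebra of $H$.
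The $E_{ij}$ with $i\neq j$ have distinct nontrivial weights for $T$. So $\h$
is spanned by the diagonal matrices of trace zero together with some of these
$E_{ij}$.

Since $n\geq3$ and $E_{ii}=(E_{ii}-E_{jj})(E_{ii}-E_{ll})$ for distinct
$i,j,l$, every $\h$-invariant subspace of $V$ is spanned by standard basis
vectors. Distinct minimal nonzero $\h$-invariant subspaces therefore involve
disjoint sets of basis vectors, and the sum of all of them is direct. They are
permuted by $H$. As $H$ is primitive, their sum is $V$ and there is only one of
them. Thus $\h$ is irreducible on $V$.

Fix $j$. The span of $v_j$ and of the $v_i$ with $E_{ij}\in\h$ is
$\h$-invariant, because $[E_{li},E_{ij}]=E_{lj}$ for distinct $l,i,j$. So this
span is $V$, and $E_{ij}\in\h$ for all $i\neq j$. It follows that
$\h=\mathfrak{sl}_n(k)$. Hence $\dim H=\dim G$, and $H=G$.
\end{proof}

\begin{lemma}\label{generators}
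Let $S$ be the set of elements of $G$ that topologically generate a conjugate
of $T$. If $k$ is not algebraic over a finite field, then $S$ is dense in $G$.
\end{lemma}

\begin{proof}
The field $k$ contains $\mathbb{Z}$ or a polynomial ring $\mathbb{F}_p[u]$. Let
$a_1,\ldots,a_{n-1}$ be pairwise nonassociate primes of this ring, and put
$$z=\diag\big(a_1,\ldots,a_{n-1},(a_1\cdots a_{n-1})^{-1}\big).$$
The characters of $T$ are the Laurent monomials in the first $n-1$ diagonal
entries. By unique factorization, no nontrivial character takes the value $1$
at a power $z^r$ with $r\neq0$. By (F3), each of these powers topologically
generates $T$. So they lie in $S$, and they form a dense subset of $T$. As $S$
is closed under conjugation, its closure contains every element of $G$ with $n$
distinct eigenvalues, and hence is $G$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $(i)$ and $(ii)$ are the conditions of Theorem \ref{main}.
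Until the final step, $k$ may be any algebraically closed field. We start with
necessity.

\begin{lemma}\label{necessary}
If $(i)$ or $(ii)$ fails, then every tuple in $\Omega$ is reducible.
\end{lemma}

\begin{proof}
If $(i)$ fails, then $\sum(n-\gamma_i)<n$. For any tuple
$(x_1,\ldots,x_e)\in\Omega$, largest eigenspaces of the $x_i$ therefore have
nonzero intersection, and the $x_i$ have a common eigenvector.

Suppose that $(ii)$ fails, and let $(x,y)\in\Omega$. Choose $\alpha,\beta\in k$
such that $x^2-\alpha x$ and $y^2-\beta y$ are scalar, and put
$w=xy+yx-\alpha y-\beta x$. Then
$$yw-wy=(y^2-\beta y)x-x(y^2-\beta y)=0,$$
so $y$ and $w$ have a common eigenvector $v$. The span of $v$ and $xv$ is
invariant under $x$. It is also invariant under $y$, since
$yxv=wv-xyv+\alpha yv+\beta xv$. Its dimension is at most $2<n$.
\end{proof}

For sufficiency, we show that a general tuple is irreducible, and then that it
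is primitive.

\begin{proposition}\label{irreducible}
If $(i)$ and $(ii)$ hold, then $\Omega$ has a nonempty open subset consisting
of irreducible tuples.
\end{proposition}

\begin{proof}
Fix $0<m<n$, let $\Gr$ be the Grassmannian of $m$-dimensional subspaces of $V$,
and put $N=\dim\Gr>0$. For $U\in\Gr$ let $C_i(U)=\{x\in C_i\mid xU=U\}$, and
choose $x_i\in C_i$. The group $G$ is transitive on both $C_i$ and $\Gr$.
Applying (F1) to the two projections of the nonempty variety
$\{(x,U)\in C_i\times\Gr\mid xU=U\}$, we get
$$\dim C_i(U)+N=\dim C_i+\dim\Gr^{x_i}.$$
Let $Z\subseteq\Omega\times\Gr$ be the variety of pairs $(\omega,U)$ such that
every entry of $\omega$ fixes $U$. Its fiber over $U\in\Gr$ is
$\prod_iC_i(U)$. Hence, by Lemma \ref{grassmann} and $(i)$,
$$\dim Z-\dim\Omega=\sum_{i=1}^e\dim\Gr^{x_i}-(e-1)N
\leq\Big(\sum_{i=1}^e\frac{\gamma_i}{n}-(e-1)\Big)N\leq0.$$

Suppose that $\dim Z=\dim\Omega$, and let $d_i\geq2$ be the degree of the
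minimal polynomial of $x_i$. Equality holds in Lemma \ref{grassmann} for every
$x_i$, and also in $(i)$, so
$$e-1=\sum_{i=1}^e\frac1{d_i}\leq\frac e2.$$
The sum is positive, so $e=2$ and $d_1=d_2=2$, contrary to $(ii)$. Therefore
$\dim Z<\dim\Omega$, and the tuples that fix an $m$-dimensional subspace lie in
a proper closed subset of $\Omega$. Now remove these subsets for
$m=1,\ldots,n-1$.
\end{proof}

\begin{proposition}\label{primitive}
If $(i)$ and $(ii)$ hold, then $\Omega$ has a nonempty open subset $\Omega_0$
consisting of primitive tuples.
\end{proposition}

\begin{proof}
Condition $(i)$ forces $e\geq2$. If $e=2$, we may assume by symmetry that $C_1$
is not quadratic, so that $\{x^2\mid x\in C_1\}$ is a noncentral class. Let
$$R=\{g\in G\mid g^{n!}\text{ has $n$ distinct eigenvalues}\},$$
a nonempty open subset of $G$. Consider the following conditions on a tuple
$(x_1,\ldots,x_e)\in\Omega$, where $y_i$ denotes the product $x_1\cdots x_e$
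with the factor $x_i$ omitted:
\begin{itemize}
\item[(1)] the tuple is irreducible;
\item[(2)] the product of $x_1,\ldots,x_e$ in each of the $e!$ orders lies in
$R$;
\item[(3)] $\tr(x_1^2x_2)\neq0$ if $e=2$, and $\tr(y_i)\neq0$ for all $i$ if
$e\geq3$.
\end{itemize}
Each holds on a nonempty open subset of $\Omega$. For (1) this is
Proposition \ref{irreducible}. For (2) it follows from Lemma \ref{dominant},
applied to each ordering of the classes, since irreducibility of a tuple does
not depend on its order. For (3) it follows from Lemma \ref{trace}. Let
$\Omega_0$ be the intersection of these open sets.

Take $(x_1,\ldots,x_e)\in\Omega_0$, and suppose that
$\Gamma=\langle x_1,\ldots,x_e\rangle$ permutes the nonzero summands of a
decomposition $V=V_1\oplus\cdots\oplus V_t$. Let $\pi:\Gamma\to\mathrm{Sym}_t$
be the resulting action, which is transitive by (1). We must show that $t=1$.

If $g\in\Gamma\cap R$, then $g^{n!}$ fixes each $V_j$, as $t\leq n$. So $V_j$
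is a sum of eigenspaces of $g^{n!}$, these being one-dimensional. They are all
invariant under $g$, and thus $\pi(g)=1$. By (2), the product of
$\pi(x_1),\ldots,\pi(x_e)$ in any order is therefore trivial. Comparing two
orders that differ only in their first two terms, we find that any two of the
$\pi(x_i)$ commute. Hence $\pi(\Gamma)$ is abelian.

In a transitive abelian permutation group, only the identity has a fixed point.
So an element $g\in\Gamma$ with $\pi(g)\neq1$ moves every $V_j$, and has trace
zero. Now apply (3). If $e\geq3$, then $\pi(y_i)=1$, and so
$\pi(x_i)=\pi(x_iy_i)=1$ for all $i$. If $e=2$, then
$\pi(x_1^2x_2)=1=\pi(x_1x_2)$, and so $\pi(x_1)=\pi(x_2)=1$. In both cases the
transitive group $\pi(\Gamma)$ is trivial, and $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The stabilizer of a nonzero proper subspace of $V$ is a proper closed subgroup
of $G$, so the conditions are necessary by Lemma \ref{necessary}.

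Assume $(i)$ and $(ii)$, and take $\Omega_0$ as in
Proposition \ref{primitive}. By Lemma \ref{dominant} the map $\mu$ is dominant,
and so is its restriction to the dense open set $\Omega_0$. By (F2),
$\mu(\Omega_0)$ contains a nonempty open subset of $G$. Lemma \ref{generators}
now gives a tuple $(x_1,\ldots,x_e)\in\Omega_0$ whose product topologically
generates a conjugate of $T$. The closure of $\langle x_1,\ldots,x_e\rangle$ is
primitive and contains this torus. By Lemma \ref{torus}, it is $G$.
\end{proof}

\section{Variations on the main theorem}

Only a few further remarks are needed for the second theorem.

\begin{proof}[Proof of Theorem \ref{variation}]
Statements $(a)$ and $(b)$ are equivalent by Lemma \ref{necessary} and
Proposition \ref{irreducible}, and $(b)$ implies $(c)$ by Lemma \ref{dominant}.
Suppose that $\omega=(x_1,\ldots,x_e)\in\Omega$ fixes a subspace $U$ of
dimension $m$, with $0<m<n$. Then $\mu(\omega)$ has the eigenvalue
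$\prod_i\det(x_i|_U)$ on $\bigwedge^mV$. This scalar lies in a finite set
$F\subset k$ that depends only on the classes. The elements of $G$ having an
eigenvalue in $F$ on some $\bigwedge^mV$ with $0<m<n$ form a closed subset. It
is proper, because a product of $m$ distinct diagonal coordinates is a
nonconstant function on $T$. So if every tuple is reducible, $\mu$ is not
dominant. Thus $(c)$ implies $(b)$.

Now assume that these statements hold and that $k$ is not algebraic over a
finite field. The proof of Theorem \ref{main} works with any nonempty open
subset of $\Omega_0$ in place of $\Omega_0$, so the generating tuples are
dense. It also shows that every tuple in $\Omega_0\cap\mu^{-1}(S)$
topologically generates $G$. By (F3), an element of $G\setminus S$ either has a
repeated eigenvalue or is conjugate into $\ker\chi$ for one of the countably
many nontrivial characters $\chi$ of $T$. The union of the conjugates of
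$\ker\chi$ is the image of $G/T\times\ker\chi$, which has dimension
$\dim G-1$. So $G\setminus S$ is covered by countably many proper closed
subsets of $G$. Their preimages under the dominant map $\mu$ are proper closed
subsets of $\Omega$, and hence $\Omega_0\cap\mu^{-1}(S)$ is generic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgg1} T.~C. Burness, S. Gerhardt and R.~M. Guralnick,
\emph{Topological generation of exceptional algebraic groups}, Adv. Math.
\textbf{369} (2020), 107177; arXiv:1909.02752.

\bibitem{bgg2} T.~C. Burness, S. Gerhardt and R.~M. Guralnick,
\emph{Topological generation of simple algebraic groups}, arXiv:2108.06592.

\bibitem{cg} W. Chang and R.~M. Guralnick, \emph{Closures of certain matrix
varieties and applications}, arXiv:2306.17318.

\bibitem{gerhardt} S. Gerhardt, \emph{Topological generation of special linear
groups}, arXiv:1801.10065.

\bibitem{jm} U. Jezernik and M. Mi\v{s}\v{c}i\v{c}, \emph{Diameter of
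$\mathrm{SL}_n(\mathbf{F}_q)$ with generating sets containing an element of
bounded support}, arXiv:2612.39918.

\bibitem{kac} V.~G. Kac, \emph{Infinite root systems, representations of graphs
and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem{kostov} V.~P. Kostov, \emph{The Deligne--Simpson problem -- a survey},
J. Algebra \textbf{281} (2004), 83--108; arXiv:math/0206298.

\bibitem{lls} R. Lawther, M.~W. Liebeck and G.~M. Seitz, \emph{Fixed point
spaces in actions of exceptional algebraic groups}, Pacific J. Math.
\textbf{205} (2002), 339--391.

\bibitem{simpson} C.~T. Simpson, \emph{Products of matrices}, in: Differential
Geometry, Global Analysis, and Topology (Halifax, 1990), CMS Conf. Proc.
\textbf{12}, Amer. Math. Soc., 1991, 157--185.

\bibitem{springer} T.~A. Springer, \emph{Linear Algebraic Groups}, second
edition, Progress in Mathematics \textbf{9}, Birkh\"auser, 1998.

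\bibitem{weil} A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of
Math. \textbf{80} (1964), 149--157.

\end{thebibliography}

\end{document}
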